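\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\expit}{\operatorname{expit}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\lo}{\underline{\psi}}
\newcommand{\hi}{\overline{\psi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\Large\textbf{Doubly robust confidence intervals for the conditional odds ratio: existence and optimal rates}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Adjustment for confounding with a binary outcome is usually carried out by logistic regression. For mean differences and ratios, a model for the exposure protects against misspecification of the outcome regression. For the conditional odds ratio no such protection has been available, and non-collapsibility is commonly taken to rule it out. We determine when it is possible and at what cost. Under positivity and a bound on the baseline log odds, we construct confidence intervals that are uniformly valid when either a sparse model for the exposure distribution or a sparse logistic model for the outcome is correct, the other being unrestricted. Their length can be made to vanish if the exposure takes infinitely many values; otherwise no uniformly valid interval shrinks at a non-null effect. For a continuous exposure on a bounded interval, the optimal length at a non-null effect is $n^{-\omega/2+o(1)}$, where $\omega\in(0,1)$ is an explicit ratio of elliptic integrals. For Gaussian and other exposures with a positive density on the real line, the rate is arbitrarily close to $n^{-1/2}$, although $n^{-1/2}$ itself is never attained. The proposal extends to a binary treatment when one continuous covariate enters the model linearly.
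\end{abstract}

\section{Introduction}

This paper concerns the coefficient $\psi$ of an exposure $A$ in a logistic regression of a binary outcome $Y$, adjusted for covariates $L$ that may be high-dimensional. This conditional log odds ratio is among the most frequently reported quantities in epidemiology. Its estimation normally relies on a correct model for the effect of $L$ on $Y$, and knowledge of how the exposure was assigned does not appear to help. Even in a randomised experiment, omitting a prognostic covariate attenuates the estimate \citep{gail1984}. \citet{rr2001} argued that the doubly robust constructions available for the identity and log links have no counterpart for the logit link. \citet{dv2019}, who developed uniformly valid intervals for the first two links, left the odds ratio as an open problem.

Existing work follows one of two routes. The first keeps the model for the exposure given covariates and restricts attention to collapsible effects \citep{rmn1992}. In high dimensions it yields intervals that tolerate one misspecified working model \citep{dv2019,smucler2019}, and the misspecified nuisance function may even be arbitrary \citep{lww2023}. The second route keeps the odds ratio, but replaces the exposure model by a model for $A$ given $L$ \textit{among the non-cases} \citep{chen2007,ttrr2010}; high-dimensional versions are due to \citet{lzz2021} and \citet{gt2022}. The distribution of exposure among non-cases depends on the outcome mechanism, so it is unknown even in a randomised experiment. As far as we know, no estimator of the conditional odds ratio has been shown to be uniformly consistent when only the exposure model is correct.

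In this work we show that such an estimator exists precisely when the exposure takes infinitely many values, provided the baseline log odds is bounded. The marginal dose-response curve can be estimated in a doubly robust way, and it turns out to determine the conditional odds ratio. Our main result finds the exact exponent with which errors in the curve propagate to $\psi$. This gives confidence intervals that are uniformly valid under the union of the two working models, together with lower bounds showing that the exponent in their length cannot be improved. For a Gaussian exposure, the loss relative to the parametric rate is smaller than any power of the sample size.

The marginal curve is that of a logistic regression with a nonparametric random intercept \citep{fl1989}. Identifying a parameter from the tail of such a mixture is familiar from duration analysis \citep{er1982}, as is the accompanying failure of root-$n$ estimation \citep{hahn1994,ishwaran1999}. Complex analysis has been used to compute minimax exponents for other mixture problems by \citet{pw2019}, and the role of harmonic measure in analytic continuation is classical \citep{trefethen2020}. Our lower bounds use the device of \citet{rr1997} of drawing a nuisance function at random on a large covariate space. Our estimator of the curve adapts defensive forecasting \citep{vovk2005} and multicalibration \citep{kim2022}, and plays a role similar to the double calibration of \citet{lww2023}.

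\section{Proposal}\label{proposal}

\subsection{Model and motivation}

We observe independent copies $(L_i,A_i,Y_i)$, $i=1,\dots,n$, where $L$ has dimension $p$ and $A$ is real. Model $\mathcal M$ is defined by
\[
m(a,l)\equiv P(Y=1\mid A=a,L=l)=\expit\{\psi a+b(l)\},
\]
where $b$ is an unknown function. We assume that $|\psi|\le\hi$ and $|b|\le B$ for known constants, and place no other restriction on $b$. Let $\pi(a\mid l)$ be the density of $A$ given $L=l$ with respect to a known measure $\nu$, such as counting or Lebesgue measure. We fix a window $I=[-R,R]$ of exposure values on which positivity holds, so that $w(a,l)=1/\pi(a\mid l)\le M$ for $a\in I$.

There are two working models. Model $\mathcal B$ states that $b(l)=\beta^Tl$. Model $\mathcal A$ states that $\pi(a\mid l)=\pi(a;\gamma^Tl)$ for a known family of densities, for example a logistic model for a binary exposure or a Gaussian linear model for a continuous one. We seek inference under $\mathcal M\cap(\mathcal A\cup\mathcal B)$.

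Let $G$ be the distribution of $b(L)$. The marginal dose-response curve is
\begin{equation}\label{curve}
f_{\psi,G}(a)=E\{m(a,L)\}=\int\expit(\psi a+u)\,dG(u).
\end{equation}
Non-collapsibility means that $\logit f_{\psi,G}(a)$ is not in general a line of slope $\psi$. However, it always lies within $B$ of $\psi a$, so its slope at infinity is $\psi$. Since the curve is analytic, any arc of it determines that slope. The statistical question is how much accuracy is lost in this continuation.

Some restriction on $b$ is needed. For every $\psi'>\psi>0$, the bridge distribution of \citet{wl2003} is an unbounded $G$ for which $f_{\psi',G}(a)=\expit(\psi a)$ at all $a$.

\subsection{Doubly robust scores for the marginal curve}

Let $k=\lceil\log^2n\rceil$. For $0\le j<k$, let $\phi_j(a)$ be the Legendre polynomial of degree $j$ evaluated at $a/R$ when $a\in I$, and zero otherwise, so that $|\phi_j|\le1$. We will estimate the coefficients
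\[
\theta_j(\psi,G)=\int\phi_j(a)f_{\psi,G}(a)\,d\nu(a)=E\{\phi_j(A)\,w(A,L)\,m(A,L)\}.
\]
Subjects are processed one at a time. Before subject $i$ is used, we choose functions $m_i(a,l)\in[0,1]$ and $w_i(a,l)\in[0,M]$ as current guesses of $m$ and $w$. For a bounded function $h(a,l)$ that vanishes when $a\notin I$, define the scores
\begin{align*}
U_i(h)&=h(A_i,L_i)\{Y_i-m_i(A_i,L_i)\},\\
V_i(h)&=\int h(a,L_i)\,d\nu(a)-w_i(A_i,L_i)\,h(A_i,L_i).
\end{align*}
Given the past, their means are $E\{h(m-m_i)\}$ and $E\{h(w-w_i)\}$, where the expectations are over a fresh copy of $(A,L)$. The scores therefore measure the error of each guess in the direction $h$.

\subsection{Estimation of the nuisance parameters}\label{nuisance}

We first fit both working models by the Lasso on a separate training sample. The fitted versions of $w$ and $m$, and their derivatives with respect to each parameter, form a dictionary $\mathcal D$ of $O(p)$ functions; details are in Appendix~\ref{appA}. The function whose working model is correct is then close to a linear combination of elements of $\mathcal D$.

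Let $\xi_i$ be the vector with entries
\begin{equation}\label{scores}
U_i(\phi_jd),\quad V_i(\phi_jd),\quad U_i(\phi_jw_i),\quad V_i(\phi_jm_i)\qquad(0\le j<k,\ d\in\mathcal D),
\end{equation}
and let $S_i=\xi_1+\dots+\xi_i$ with $S_0=0$. We choose the guesses so as to keep $S_i$ small. The first two types of score balance each guess against the dictionary, and the last two balance the guesses against each other.

Put $\epsilon_n=\{\log(p\lor n)/n\}^{1/2}$ and $\lambda=\epsilon_n/(2M^2)$. Applying $\sinh$ componentwise, linearity gives
\begin{equation}\label{linear}
\sinh(\lambda S_{i-1})^T\xi_i=U_i(h_1+h_2w_i)+V_i(h_3+h_4m_i),
\end{equation}
where the functions $h_1,\dots,h_4$ depend only on $S_{i-1}$ and $\mathcal D$. At each $(a,l)$ we take $(w_i,m_i)$ to be a point $(x,y)\in[0,M]\times[0,1]$ such that
\begin{equation}\label{game}
y\in\arg\max_{0\le y'\le1}\,y'(h_1+h_2x),\qquad x\in\arg\max_{0\le x'\le M}\,x'(h_3+h_4y).
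\end{equation}
This is an equilibrium of a two-by-two game, and it is explicit. One takes the first corner of the rectangle that satisfies (\ref{game}), or $(x,y)=(-h_1/h_2,-h_3/h_4)$ if no corner does. Finally, we set
\[
\hat\theta_j=\frac1n\sum_{i=1}^n\int\phi_j(a)\,m_i(a,L_i)\,d\nu(a).
\]

\subsection{Inverting the moment conditions}

We retain a value $\psi'\in[-\hi,\hi]$ if some probability distribution $G'$ on $[-B,B]$ satisfies
\begin{equation}\label{CI}
\max_{0\le j<k}|\hat\theta_j-\theta_j(\psi',G')|\le\epsilon_n\log n.
\end{equation}
For a given $\psi'$, this is a linear feasibility problem in $G'$. Let $[\hat l,\hat u]$ be the smallest interval containing the retained values, or $\{0\}$ if there are none. Its midpoint serves as a point estimate.

\section{Asymptotic properties}\label{asymptotics}

Let $\mathcal P$ be a class of laws in $\mathcal M\cap(\mathcal A\cup\mathcal B)$, possibly depending on $n$, over which Assumptions \ref{a1} and \ref{a2} of Appendix~\ref{appA} hold uniformly. Assumption \ref{a1} collects the bounds above. Assumption \ref{a2} follows from the usual rates for the Lasso if the correct working model has $s$ non-zero coefficients and $s^2\log(p\lor n)=o(n)$. Nothing is required of the other working model or of the limit of its estimator. All stochastic orders below are uniform over the laws concerned, and all proofs are in Appendix~\ref{appA}.

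\begin{theorem}\label{t1}
Under Assumptions \ref{a1} and \ref{a2}, $\max_{j<k}|\hat\theta_j-\theta_j(\psi,G)|=O_P(\epsilon_n)$. Consequently,
\[
\lim_{n\to\infty}\inf_{P\in\mathcal P}P\big(\psi\in[\hat l,\hat u]\big)=1 .
\]
\end{theorem}

The interval is thus uniformly doubly robust at every nominal level. Its length is governed by the following exponent. For $r,B>0$, let $\tau=\tanh(r/2)$ and $\sigma=\coth(B/2)$, so that $0<\tau<1<\sigma$, and define
\begin{equation}\label{omega}
\omega(r,B)=\int_1^\sigma\frac{dy}{\sqrt{(y^2-\tau^2)(\sigma^2-y^2)}}\bigg/\int_\tau^\sigma\frac{dy}{\sqrt{(y^2-\tau^2)(\sigma^2-y^2)}} .
\end{equation}
This number lies in $(0,1)$. It tends to $1$ as $r\to\infty$ and to $0$ as $r\to0$. The substitution $y\mapsto\tau\sigma/y$ shows that $\omega(B,B)=1/2$.

\begin{theorem}\label{t2}
Suppose that Assumptions \ref{a1} and \ref{a2} hold, and let $\nu_I$ be the restriction of $\nu$ to $I$. Fix $\lo>0$ and $\eta>0$.
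\begin{enumerate}[label=(\roman*)]
\item If $\nu_I$ has infinite support, then $\hat u-\hat l=o_P(1)$. If its support contains a point $a\neq0$, then $\hat u-\hat l\le4B/|a|+o_P(1)$.
\item If $\nu_I$ is Lebesgue measure, then over the laws with $|\psi|\ge\lo$,
\[
\hat u-\hat l=O_P\big(n^{-\omega/2+\eta}\big),\qquad\omega=\omega(\lo R,B).
\]
Over the laws with $\psi=0$, the length is $O_P(n^{-1/2+\eta})$.
\item If the support of $\nu_I$ contains $q$ points, then $\hat u-\hat l\le Ce^{-cq}+o_P(1)$ over the laws with $|\psi|\ge\lo$. The constants $C,c>0$ depend only on $B$, $R$, $\lo$ and $\hi$.
\end{enumerate}
\end{theorem}

When the support of the exposure is unbounded and the assumptions hold on every window, $R$ may be taken as large as we wish. By (i), the length can then be made arbitrarily small. For a continuous exposure, (ii) gives the rate $n^{-1/2+\eta}$ for any $\eta>0$, since $\omega(\lo R,B)\to1$. This covers the Gaussian linear model for $A$.

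We next show that these rates cannot be improved, even when the exposure distribution is known. Let $\mathcal P_0$ be the class of laws in $\mathcal M$ with $|\psi|\le\hi$ and $|b|\le B$ under which $A$ has a known law $P_A$ and is independent of $L$, and $L$ is uniform on $\{1\}\times\{-1,1\}^{p-1}$ with $p\ge1+3\log_2n$. These are randomised experiments. If $P_A$ has a $\nu$-density bounded below on $I$, then Assumption \ref{a2} holds for them with the dictionary $\{w\}$.

\begin{theorem}\label{t3}
Fix $\psi_0$ with $0<|\psi_0|<\hi$. Let $\rho_n$ be
\begin{enumerate}[label=(\roman*)]
\item a sufficiently small positive constant, if $P_A$ has finite support;
\item $n^{-\omega/2-\eta}$ for any $\eta>0$, where $\omega=\omega(|\psi_0|R,B)$, if $P_A$ is supported on $[-R,R]$;
\item $Cn^{-1/2}$ for any $C>0$, if $P_A$ is arbitrary.
\end{enumerate}
Then every interval $\hat J$ with $\liminf_n\inf_{P\in\mathcal P_0}P(\psi\in\hat J)\ge1-\alpha$ satisfies
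\[
\liminf_{n\to\infty}\ \sup_{P\in\mathcal P_0:\ \psi=\psi_0}P\{\mathrm{length}(\hat J)\ge\rho_n\}\ge1-2\alpha .
\]
Likewise, every estimator $\hat\psi$ satisfies $\liminf_n\sup_PP(|\hat\psi-\psi|\ge\rho_n/2)\ge1/2$, where the supremum is over the laws in $\mathcal P_0$ with $|\psi_0|\le|\psi|\le|\psi_0|+\rho_n$.
\end{theorem}

Table \ref{tab} combines Theorems \ref{t1}--\ref{t3}. Part (i) of Theorem \ref{t3} formalises the accepted view for a binary exposure, and part (iii) shows that the usual root-$n$ theory of double robustness is unavailable for any exposure. Neither prevents doubly robust inference at a polynomial rate. For example, if the exposure and the covariates are allowed to shift the log odds by the same amount, so that $|\psi|R=B$, the optimal rate is $n^{-1/4+o(1)}$.

\begin{table}[htbp]
\centering
\caption{Optimal length of a uniformly doubly robust interval at a fixed $\psi\neq0$.}\label{tab}
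\medskip
\begin{tabular}{ll}
\hline
Exposure & Length\\
\hline
$q$ levels in $[-R,R]$ & bounded away from zero; at most $Ce^{-cq}$ in the limit\\
Continuous on $[-R,R]$ & $n^{-\omega/2+o(1)}$, with $\omega=\omega(|\psi|R,B)$\\
Continuous on the real line & $n^{-1/2+o(1)}$, but not $O(n^{-1/2})$\\
\hline
\end{tabular}
\end{table}

The exponent has a geometric meaning. As a function of $t=\tanh(\psi a/2)$, the curve (\ref{curve}) is holomorphic off the real rays $|t|\ge\sigma$, and it is observed on $[-\tau,\tau]$. A curve with a different value of $\psi$ has additional branch points at $t=\pm1$, which correspond to infinite exposure. The quantity $\omega$ is the harmonic measure of the observed segment, seen from those points, in the plane with the segment and the rays removed.

\section{Extensions}\label{extensions}

\subsection{Binary treatments}

A binary treatment can borrow the information carried by one continuous variable, in the manner of a special regressor \citep{lewbel2000}. Let $A=(A^{(1)},A^{(2)})$, where $A^{(1)}$ is the treatment and $A^{(2)}$ is a continuous covariate or a second exposure. Suppose that
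\[
\logit P(Y=1\mid A,L)=\psi^{(1)}A^{(1)}+\psi^{(2)}A^{(2)}+b(L),
\]
and let model $\mathcal A$ describe the joint distribution of $A$ given $L$. We apply the procedure of Section \ref{proposal} on the window $\{0,1\}\times I$, with $\nu$ the product of counting and Lebesgue measure. The functions $\phi_j$ are replaced by $a^{(1)}\phi_j(a^{(2)})$ and $(1-a^{(1)})\phi_j(a^{(2)})$, and (\ref{CI}) now defines a region in $[-\hi,\hi]^2$.

\begin{prop}\label{p1}
If Assumptions \ref{a1} and \ref{a2} hold on this window, the region covers $(\psi^{(1)},\psi^{(2)})$ with probability tending to one uniformly. Over the laws with $|\psi^{(2)}|\ge\lo$ and $|\psi^{(1)}|\le\lo R$, its diameter is $O_P(n^{-\omega/2+\eta})$ for every $\eta>0$, where $\omega=\omega(\lo R,B)$.
\end{prop}

\subsection{The probit link}

Logit and probit models fit most data about equally well, but they differ sharply here. The polynomial rates above come from the exponential tails of the logistic function, and they have no probit analogue.

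\begin{prop}\label{p2}
Replace $\expit$ by the standard normal distribution function in model $\mathcal M$. Then, for every $P_A$, the conclusion of Theorem \ref{t3} for intervals holds with $\rho_n=c\log\log n/\log n$ for some $c>0$.
\end{prop}

\section{Discussion}

We have shown that non-collapsibility does not by itself preclude doubly robust inference for the conditional odds ratio. What matters is how many values the exposure takes, and how far it moves the log odds relative to the covariates.

The results have limitations. Model $\mathcal A$ must describe the distribution of the exposure. A model for its mean alone would contain the finitely supported laws of Theorem \ref{t3}(i). The bound $B$ must be supplied by the analyst, and it affects the rate. Since $\omega(r,B)\to0$ as $r\to0$, no single polynomial rate holds throughout a neighbourhood of the null for a bounded exposure, although coverage remains uniform there. The intervals are conservative, and we have not studied their finite-sample behaviour; the constants may be large. It remains to find the exact sub-polynomial factors, and the rates when $b(L)$ is unbounded but has light tails.

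\appendix
\numberwithin{equation}{section}
\section{Appendix}\label{appA}

Throughout, $C$ and $c$ denote positive constants that may change from line to line. They do not depend on $n$, on the law, or on the distributions $G$ and $G'$, which are always probability distributions on $[-B,B]$. We write $\ell=\log(p\lor n)$, so that $\epsilon_n^2=\ell/n$.

\begin{assumption}\label{a1}
(Boundedness and positivity). For known constants $\hi$, $B>0$ and $M\ge1$, we have $|\psi|\le\hi$, $|b(l)|\le B$, and $\pi(a\mid l)\ge1/M$ for all $a\in I$ and all $l$. Also, $\log p=n^{o(1)}$.
\end{assumption}

\begin{assumption}\label{a2}
(Working models). The dictionary $\mathcal D$ is independent of the $n$ observations, and consists of at most $Cp$ functions bounded by $M$ on the window. Let $h=w$ if model $\mathcal A$ is correct, and $h=m$ otherwise. There are coefficients $c_d$ such that
\[
\sum_{d\in\mathcal D}|c_d|=O_P(1),\qquad E\Big\{1(A\in I)\Big|h(A,L)-\sum_{d\in\mathcal D}c_d\,d(A,L)\Big|\Big\}=O_P(\epsilon_n),
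\]
where the expectation holds $\mathcal D$ and the $c_d$ fixed.
\end{assumption}

To see how Assumption \ref{a2} arises, let the components of $L$ be bounded by one. Suppose that $|\gamma^TL|\le B$ under model $\mathcal A$, and that $W(a,x)=1/\pi(a;x)$ and its first two derivatives in $x$ are bounded for $a\in I$ and $|x|\le B+1$. Let $\hat x(l)$ be $\hat\gamma^Tl$ truncated to $[-B-1,B+1]$. Include $W(a,\hat x)$ and $\partial_xW(a,\hat x)\,l_j$, $j\le p$, in $\mathcal D$, enlarging $M$ if necessary. With $\Delta=(\gamma-\hat\gamma)^Tl$,
\[
|w-W(a,\hat x)-\partial_xW(a,\hat x)\Delta|\le C\Delta^2 .
\]
This is Taylor's theorem where there is no truncation, and it follows from boundedness elsewhere, since then $|\Delta|\ge1$. It therefore suffices that $\|\hat\gamma-\gamma\|_1=O_P(1)$ and $E(\Delta^2)=O_P(\epsilon_n)$. Under standard design conditions, the Lasso attains the rates $s\epsilon_n$ and $s\epsilon_n^2$ for these two quantities \citep{vdg2008,bcw2016}, so $s^2\ell=o(n)$ is enough. The same argument applies under model $\mathcal B$, after including $\expit(\hat\psi a+\hat\beta^Tl)$ and its derivatives with respect to the parameters.

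\subsection*{Proof of Theorem \ref{t1}}

\begin{proof}
We condition on the training sample until the last step. Positivity gives $\nu(I)\le M$, so every entry of $\xi_i$ is bounded by $2M^2$. The number $N_\xi$ of entries satisfies $\log N_\xi=O(\ell)$.

\textit{Step 1} (The guesses are well defined). A solution of (\ref{game}) exists by Nash's theorem. Suppose a solution has $x$ at an endpoint and $y$ in the interior. Then $h_1+h_2x=0$, so every $y$ is optimal. The optimality of $x$ is a weak linear inequality in $y$, so it also holds at $y=0$ or $y=1$, and a corner is a solution. The same applies with the roles of $x$ and $y$ exchanged. If both coordinates are interior, then $h_1+h_2x=h_3+h_4y=0$. In that case either $h_2h_4\neq0$, or one of the two objectives vanishes identically and a corner is again a solution. Hence the rule after (\ref{game}) gives a measurable solution.

\textit{Step 2} (Balance). Given the past, the mean of (\ref{linear}) is
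\[
E\{(m-m_i)(h_1+h_2w_i)+(w-w_i)(h_3+h_4m_i)\}.
\]
Since $m\in[0,1]$ and $w\in[0,M]$ on the window, both terms are pointwise non-positive by (\ref{game}). Let $\Phi_i$ be the sum of the entries of $\cosh(\lambda S_i)$. For $|y|\le1$ we have $\cosh(x+y)\le(1+y^2)\cosh x+y\sinh x$. Also $\lambda\|\xi_i\|_\infty\le\epsilon_n\le1$ for large $n$. Therefore
\[
E(\Phi_n)\le(1+\epsilon_n^2)^nN_\xi\le N_\xi e^\ell .
\]
Markov's inequality gives $\lambda\|S_n\|_\infty=O_P(\ell)$, that is, $\|S_n/n\|_\infty=O_P(\epsilon_n)$.

By Azuma's inequality and a union bound, $S_n/n$ differs from the average of the conditional means of the $\xi_i$ by $O_P(\epsilon_n)$ in the maximum norm. Write $\bar E$ for the expectation over a fresh $(A,L)$, averaged over $i=1,\dots,n$. We conclude that
\begin{equation}\label{balance}
\bar E\{\phi_jd(m-m_i)\},\quad\bar E\{\phi_jd(w-w_i)\},\quad\bar E\{\phi_jw_i(m-m_i)\},\quad\bar E\{\phi_jm_i(w-w_i)\}
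\end{equation}
are all $O_P(\epsilon_n)$, uniformly in $j$ and $d$.

\textit{Step 3} (Double robustness). Azuma's inequality also gives $\hat\theta_j=\bar E(\phi_jwm_i)+O_P(\epsilon_n)$ uniformly in $j$. It remains to bound $\bar E\{\phi_jw(m-m_i)\}$. Under model $\mathcal A$, replace $w$ by $\sum c_dd$. By Assumption \ref{a2} and the first term of (\ref{balance}), the result is $O_P(\epsilon_n)$. Under model $\mathcal B$, use the identity
\[
w(m-m_i)=w_i(m-m_i)-m_i(w-w_i)+m(w-w_i).
\]
The first two terms on the right are controlled by the last two terms of (\ref{balance}). For the third, replace $m$ by $\sum c_dd$ and use the second term of (\ref{balance}), together with $|w-w_i|\le M$. This proves the first claim. The true pair $(\psi,G)$ therefore satisfies (\ref{CI}) with probability tending to one uniformly.
\end{proof}

\subsection*{Identification and stability}

\begin{lemma}\label{l1}
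If $f_{\psi,G}(a)=f_{\psi',G'}(a)$, then $|\psi-\psi'|\,|a|\le2B$. If the two curves agree on a bounded infinite set, then $\psi=\psi'$.
\end{lemma}

\begin{proof}
The first claim follows from $|\logit f_{\psi,G}(a)-\psi a|\le B$. In the second case the curves agree everywhere, because they are real analytic, and we let $a\to\infty$.
\end{proof}

Define
\[
F_G(z)=\int\tanh\{(z+u)/2\}\,dG(u),
\]
so that $f_{\psi,G}(a)=\{1+F_G(\psi a)\}/2$. This function is holomorphic off the segments $[-B,B]+i\pi(2j+1)$, $j\in\mathbb Z$. It is bounded, uniformly in $G$, at any fixed positive distance from them.

We will work in the variable $t=\tanh(z/2)$. The inverse map $z(t)$ takes the upper half-plane onto the strip $0<\IM z<\pi$. On the boundary it acts as follows:
\begin{itemize}
\item the interval $(-1,1)$ goes to the real line, and $J=[-\tau,\tau]$ goes to $[-r,r]$;
\item the real points with $1<|t|<\sigma$ go to the points $x+i\pi$ with $|x|>B$;
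\item the rays $\mathcal E=\{t\in\mathbb R:|t|\ge\sigma\}$, together with $\infty$, go to $[-B,B]+i\pi$.
\end{itemize}
The Schwarz--Christoffel map
\[
\zeta(t)=\int_0^t\frac{dy}{\sqrt{(\tau^2-y^2)(\sigma^2-y^2)}}
\]
takes the upper half-plane conformally onto the rectangle $|\RE\zeta|<K$, $0<\IM\zeta<K'$, and extends continuously to the boundary. Here $K=\zeta(\tau)$, and $K'$ is the denominator of (\ref{omega}). It sends $J$ to the bottom side, the intervals $\pm[\tau,\sigma]$ to the vertical sides, and $\mathcal E\cup\{\infty\}$ to the top side. Put
\[
v(t)=\IM\zeta(t)/K',\qquad\kappa=\pi K'/K .
\]
Then $v=0$ on $J$ and $v=1$ on $\mathcal E$. On $\pm[\tau,\sigma]$ the function $v$ increases with $|t|$, and $v(\pm1)=1-\omega$, where $\omega=\omega(r,B)$.

\begin{lemma}\label{l2}
Fix $r,B,\bar\delta>0$ and $0<\eta<\omega/3$. There is a constant $C$ such that, for all $G$, $G'$, $|\delta|\le\bar\delta$ and $\varepsilon>0$,
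\[
\sup_{|z|\le r}|F_G(z)-F_{G'}\{(1+\delta)z\}|\le\varepsilon\quad\text{implies}\quad|\delta|\le C\varepsilon^{\omega-2\eta},
\]
where the supremum is over real $z$.
\end{lemma}

\begin{proof}
Let $\delta_0\in(0,1/2)$ be a small constant, chosen below. On the compact set of $(G,G',\delta)$ with $\delta_0\le|\delta|\le\bar\delta$, the supremum is continuous, and it is positive by Lemma \ref{l1}. It is therefore bounded below, and the claim holds there. So we may assume that $|\delta|\le\delta_0$ and $\varepsilon<1$.

\textit{Step 1} (A contour identity). Let $\mathcal R=\{t:\IM t\ge0,\ v(t)\le1-\eta\}$. This set is compact and disjoint from $\mathcal E$. Its boundary consists of a real interval $[-y_1,y_1]$, with $1<y_1<\sigma$, and a smooth arc of finite length on which $v=1-\eta$. Put
\[
D(t)=F_G\{z(t)\}-F_{G'}\{(1+\delta)z(t)\}.
\]
The image of $\mathcal R\setminus\{\pm1\}$ under $z$ is at a positive distance from the singular segments. If $\delta_0$ is small, the same is true, uniformly in $\delta$, after multiplication by $1+\delta$. Indeed, points with $|\RE z|\le2B+2$ move only slightly, and the others retain $|\RE z|\ge B+1$. Hence $D$ is holomorphic in the interior of $\mathcal R$ and $|D|\le C$. It is continuous on $\mathcal R$, with $D(\pm1)=0$.

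For an integer $N\ge1$, let
\[
\Omega(t)=\exp[iN\pi\{\zeta(t)-K\}/K].
\]
Then $|\Omega|=e^{-\kappa Nv}$. On both intervals $\pm[\tau,\sigma]$, where $\RE\zeta=\pm K$, the function $\Omega$ is real and positive. By Cauchy's theorem, the integral of $D\Omega$ around the boundary of $\mathcal R$ is zero.

\textit{Step 2} (Imaginary parts). On $J$ we have $|D\Omega|\le\varepsilon$. On the arc, $|D\Omega|\le Ce^{-\kappa N(1-\eta)}$. For real $t$ with $\tau<|t|<1$, both $D$ and $\Omega$ are real. Hence
\begin{equation}\label{contour}
\Big|\int_{1<|t|<y_1}\Omega(t)\,\IM D(t)\,dt\Big|\le2\varepsilon+Ce^{-\kappa N(1-\eta)} .
\end{equation}
In this integral $z(t)=x+i\pi$ with $|x|>B$, so $F_G\{z(t)\}$ is real. For real $X$ and $X'$, we have $\IM\coth\{(X+iX')/2\}=-\sin X'/(\cosh X-\cos X')$. It follows that
\[
\IM D(t)=\sin(\pi\delta)\int\frac{dG'(u)}{\cosh\{(1+\delta)x+u\}-\cos(\pi\delta)} .
\]
This has the sign of $\delta$ throughout the range of integration, so there is no cancellation in (\ref{contour}).

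\textit{Step 3} (Choice of $N$). Fix a non-degenerate closed subinterval of $(1,y_1)$ on which $v\le1-\omega+\eta$. On it $x$ is bounded, so $|\IM D|\ge c|\delta|$. Thus (\ref{contour}) gives
\[
c\,|\delta|\,e^{-\kappa N(1-\omega+\eta)}\le2\varepsilon+Ce^{-\kappa N(1-\eta)} .
\]
Taking $N=\lceil\kappa^{-1}\log(1/\varepsilon)\rceil$ completes the proof.
\end{proof}

\subsection*{Proof of Theorem \ref{t2}}

\begin{proof}
We work on the event that the true pair $(\psi,G)$ satisfies (\ref{CI}). Every retained $\psi'$ then has a distribution $G'$ such that $\Delta f=f_{\psi,G}-f_{\psi',G'}$ satisfies
\begin{equation}\label{close}
\max_{j<k}\Big|\int\phi_j\,\Delta f\,d\nu\Big|\le2\epsilon_n\log n=n^{-1/2+o(1)} .
\end{equation}
The rest of the argument is deterministic. Since $|\expit z|\le1$ for $|\IM z|\le\pi/2$, the function $\Delta f$ is holomorphic and bounded by $2$ on the strip $|\IM a|<\pi/(2\hi)$.

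\textit{Step 1} (Part (i)). Take any sequence of quadruples $(\psi,G,\psi',G')$ satisfying (\ref{close}) as $n\to\infty$. Every subsequence has a further subsequence that converges, with weak convergence for the distributions. For the limit, $\Delta f$ is orthogonal to all polynomials in $L_2(\nu_I)$, so it vanishes on the support of $\nu_I$. Lemma \ref{l1} now gives both claims.

\textit{Step 2} (Part (ii)). By Bernstein's theorem \citep[Theorem 8.2]{trefethen2013}, a function that is holomorphic and bounded near $I$ is approximated on $I$ by polynomials at a geometric rate. So there is a polynomial $P$ of degree less than $k$ with $\sup_I|\Delta f-P|\le Ce^{-ck}=o(\epsilon_n)$. Its Legendre expansion is
\[
P=\sum_{j<k}\frac{2j+1}{2R}\Big(\int\phi_jP\,d\nu\Big)\phi_j .
\]
With (\ref{close}), this gives
\begin{equation}\label{sup}
\sup_I|\Delta f|\le Ck^2\epsilon_n\log n=n^{-1/2+o(1)} .
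\end{equation}
If $|\psi|\ge\lo$, apply Lemma \ref{l2} with $z=\psi a$, $r=\lo R$ and $\delta=\psi'/\psi-1$. As the $\eta$ in that lemma is arbitrarily small, the stated rate follows. If $\psi=0$, then $f_{\psi,G}$ is constant, whereas $|f_{\psi',G'}(R)-f_{\psi',G'}(-R)|\ge c|\psi'|$. So (\ref{sup}) gives $|\psi'|\le n^{-1/2+o(1)}$.

\textit{Step 3} (Part (iii)). For a limit as in Step 1, $\Delta f$ vanishes at $q$ points $a_1,\dots,a_q$ of $I$. The function $\tanh\{\hi(a-a_j)/2\}$ maps the strip conformally onto the unit disc and vanishes at $a_j$. Repeated use of Schwarz's lemma gives, for $a\in I$,
\[
|\Delta f(a)|\le2\prod_{j=1}^q|\tanh\{\hi(a-a_j)/2\}|\le2\{\tanh(\hi R)\}^q .
\]
The claim follows from Lemma \ref{l2}.
\end{proof}

\subsection*{Proof of Theorem \ref{t3}}

\begin{proof}
\textit{Step 1} (Reduction to two curves). Given $(\psi,G)$, draw the values $b(l)$ independently from $G$ at the $2^{p-1}$ possible points $l$. This defines a prior on $\mathcal P_0$. The points $L_1,\dots,L_n$ are distinct except with probability at most $n^22^{-p}\le1/n$. When they are distinct, the pairs $(A_i,Y_i)$ are independent under the mixture, with $A_i\sim P_A$ and $P(Y_i=1\mid A_i)=f_{\psi,G}(A_i)$.

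Put $\delta=\rho_n/|\psi_0|$ and $\psi_1=(1+\delta)\psi_0$. We will find $G$ and $G_0$ for which the chi-squared divergence $\chi^2$ between the laws of $(A,Y)$ under $(\psi_1,G_0)$ and $(\psi_0,G)$ is small compared with $1/n$. The two mixtures are then close in total variation. Under the mixture with $\psi=\psi_0$, a valid interval must therefore contain both $\psi_0$ and $\psi_1$ with probability at least $1-2\alpha-o(1)$. The claim for estimators follows from the usual two-point argument.

\textit{Step 2} (Perturbations). We describe distributions of $u$ through $s=\tanh(u/2)\in[-1/\sigma,1/\sigma]$. Then
\[
\tanh\frac{z+u}{2}=\frac{t+s}{1+ts}=t+(1-t^2)\frac{s}{1+ts} .
\]
Let $H$ be the arcsine law, with density proportional to $(1-\sigma^2s^2)^{-1/2}$. Let $H_0$ be the point mass at zero, and let $G_0=(H+H_0)/2$. For a real function $h$ with $|h|\le1/(2\delta)$,
\[
G=G_0+\delta\Big\{hH-\Big(\int h\,dH\Big)H_0\Big\}
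\]
is a probability distribution. Define
\[
Q_h(t)=\int\frac{s}{1+ts}\,h(s)\,dH(s),\qquad\Lambda_\delta(t)=\frac{F_{G_0}\{(1+\delta)z(t)\}-F_{G_0}\{z(t)\}}{\delta(1-t^2)} .
\]
Then
\[
F_G(z)-F_{G_0}\{(1+\delta)z\}=\delta(1-t^2)\{Q_h(t)-\Lambda_\delta(t)\}.
\]
For real $z$ we have $1-F_G(z)^2\ge c(1-t^2)$, because $|u|\le B$. With $t=\tanh(\psi_0A/2)$, it follows that
\begin{equation}\label{chi}
\chi^2\le C\delta^2E\big[(1-t^2)\{Q_h(t)-\Lambda_\delta(t)\}^2\big].
\end{equation}
Moreover, $0<F_{G_0}'(z)\le Ce^{-|z|}$ and $1-t^2\ge ce^{-|z|}$ for real $z$. So $|\Lambda_\delta(t)|\le C|z|$ for $t\in(-1,1)$ and $\delta>0$.

\textit{Step 3} (Part (i)). The variable $t$ takes finitely many values $t_1,\dots,t_q$, and the functions $s/(1+t_js)$ are linearly independent in $L_2(H)$. Some linear combination $h$ of them therefore satisfies $Q_h(t_j)=\Lambda_\delta(t_j)$ for all $j$, with $|h|\le C$ uniformly in $\delta$. For a small constant $\delta$, this $h$ is admissible and $\chi^2=0$.

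\textit{Step 4} (Part (iii)). Let $\mu$ be the law of $t$ weighted by $1-t^2$. By dominated convergence, $\Lambda_\delta$ converges in $L_2(\mu)$ to a limit $\Lambda_0$ as $\delta\to0$. The functions $Q_h$ with $h$ bounded are dense in $L_2(\mu)$. Indeed, if $g$ is orthogonal to all of them, then $\int s(1+ts)^{-1}g(t)\,d\mu(t)=0$ for $|s|<1/\sigma$. Expanding in $s$ shows that all moments of $g\,d\mu$ vanish, so $g=0$. A fixed bounded $h$ is admissible for large $n$. Since $n\delta^2$ is constant, (\ref{chi}) shows that $\limsup_nn\chi^2$ can be made arbitrarily small by the choice of $h$.

\textit{Step 5} (Part (ii): an approximant). Take $r=|\psi_0|R$, so that $t\in J$. We use a version of Hermite's interpolation formula \citep{walsh1969}. Fix $0<\eta'<1-\omega$, and let $v_1=1-\omega-\eta'$. The level arc $\{v=v_1\}$ and its mirror image form a smooth closed curve $\Gamma$ around $J$. Since $v_1<v(\pm1)$, this curve crosses the real axis inside $(-1,1)$. On and inside $\Gamma$, the values $z(t)$ therefore lie in a compact subset of the strip $|\IM z|<\pi$. Hence $\Lambda_\delta$ is holomorphic there and bounded by $C$, for all small $\delta$.

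For an integer $N\ge1$, put
\[
T(t)=\frac{\cos\{N\pi\zeta(t)/K\}}{\sqrt{\sigma^2-t^2}} .
\]
The numerator is real on $(-\sigma,\sigma)$, where $\zeta$ is real or has real part $\pm K$. By reflection, $T$ is holomorphic on $\mathbb C\setminus\mathcal E$. In the upper half-plane, the modulus of the numerator lies between $\sinh(\kappa Nv)$ and $\cosh(\kappa Nv)$. Therefore
\[
|T|\le C\ \text{ on }J,\qquad|T|\ge ce^{\kappa Nv_1}\ \text{ on }\Gamma,\qquad|T(t)|\le e^{\kappa N}|\sigma^2-t^2|^{-1/2}\ \text{ everywhere}.
\]
Define
\[
Q(t)=\frac1{2\pi i}\oint_\Gamma\frac{\Lambda_\delta(y)}{y-t}\Big\{1-\frac{T(t)}{T(y)}\Big\}\,dy .
\]
The singularity at $y=t$ is removable, so $Q$ is holomorphic on $\mathbb C\setminus\mathcal E$. It satisfies $Q(\bar t)=\overline{Q(t)}$. For $t\in J$, the first term in braces contributes $\Lambda_\delta(t)$, so
\begin{equation}\label{approx}
\sup_J|Q-\Lambda_\delta|\le Ce^{-\kappa Nv_1} .
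\end{equation}
For $|t|$ large or $t$ near $\mathcal E$, the first term contributes zero, so
\begin{equation}\label{growth}
|Q(t)|\le Ce^{\kappa N(1-v_1)}\,|t|^{-1}\,|\sigma^2-t^2|^{-1/2} .
\end{equation}

\textit{Step 6} (Part (ii): the mixing distribution). The function $Q$ has continuous boundary values on each side of $\mathcal E\setminus\{\pm\sigma\}$. By (\ref{growth}), it is $O(|t|^{-2})$ at infinity and has integrable singularities at $\pm\sigma$. Cauchy's formula, with the contour shrunk onto $\mathcal E$, gives
\[
Q(t)=\frac1\pi\int_{\mathcal E}\frac{\IM Q(y+i0)}{y-t}\,dy .
\]
Substitute $y=-1/s$. Then $1/(y-t)=-s/(1+ts)$, and $|y|^{-1}(y^2-\sigma^2)^{-1/2}dy$ becomes $(1-\sigma^2s^2)^{-1/2}ds$. Hence $Q=Q_h$ for a real function $h$ with $|h|\le Ce^{\kappa N(\omega+\eta')}$.

This $h$ is admissible whenever $\delta\le ce^{-\kappa N(\omega+\eta')}$. In that case (\ref{chi}) and (\ref{approx}) give
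\[
\chi^2\le C\delta^2e^{-2\kappa Nv_1}\le Ce^{-2\kappa N} .
\]
Take $N=\lceil\kappa^{-1}(1/2+\eta')\log n\rceil$, so that $n\chi^2\to0$. Choose $\eta'$ so small that $(1/2+\eta')(\omega+\eta')<\omega/2+\eta$. Then $\delta=n^{-\omega/2-\eta}/|\psi_0|$ is admissible for all large $n$.
\end{proof}

\subsection*{Proof of Proposition \ref{p1}}

\begin{proof}
The proof of Theorem \ref{t1} does not use that $A$ is scalar, so coverage is unchanged. Let $(\psi'^{(1)},\psi'^{(2)},G')$ be retained. The argument for (\ref{sup}), applied in each treatment group, gives
\[
\sup_{a\in I}\big|F_G(x\psi^{(1)}+\psi^{(2)}a)-F_{G'}(x\psi'^{(1)}+\psi'^{(2)}a)\big|\le n^{-1/2+o(1)},\qquad x=0,1 .
\]
Let $\rho=n^{-\omega/2+\eta}$. Taking $x=0$, Lemma \ref{l2} gives $|\psi'^{(2)}-\psi^{(2)}|\le C\rho$. Since $F_{G'}$ is Lipschitz on the real line, $|F_G-F_{G'}|\le C\rho$ on $[-\lo R,\lo R]$, and this interval contains $\psi^{(1)}$. Taking $x=1$ and $a=0$, we obtain $|F_{G'}(\psi^{(1)})-F_{G'}(\psi'^{(1)})|\le C\rho$. The derivative of $F_{G'}$ is bounded below on $[-\hi,\hi]$, so $|\psi'^{(1)}-\psi^{(1)}|\le C\rho$.
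\end{proof}

\subsection*{Proof of Proposition \ref{p2}}

\begin{proof}
We match moments by Gaussian quadrature, as in \citet{wy2020}. Let $\Phi$ be the standard normal distribution function. Let $G$ be the $N$-point Gauss--Hermite rule for the normal law with mean zero and variance $V=B^2/(4N)$. Its nodes are bounded by $2(NV)^{1/2}=B$. Under that normal law, the mean of $\Phi(z+u)$ is $\Phi\{z(1+V)^{-1/2}\}$. Fourier inversion gives $\sup|\Phi^{(2N)}|\le2^NN!$. The error formula for the quadrature rule then yields, for all real $z$,
\[
\Big|\int\Phi(z+u)\,dG(u)-\Phi\{z(1+V)^{-1/2}\}\Big|\le\frac{V^NN!}{(2N)!}\,2^NN!\le\Big(\frac{B^2}{2N}\Big)^N .
\]
For $N=\lceil3\log n/\log\log n\rceil$ this is $o(1/n)$. Compare the pair $(\psi_0,G)$ with the model having slope $\psi_0(1+V)^{-1/2}$ and $b=0$. The resulting laws of $n$ pairs $(A_i,Y_i)$ are at total variation distance $o(1)$, and the slopes differ by at least $c\log\log n/\log n$. Step 1 of the proof of Theorem \ref{t3} completes the argument.
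\end{proof}

\end{document}
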